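\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ul}{\underline}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[From aggregation-diffusion to the Stefan problem]{Unconditional derivation of the Stefan problem\\ from an aggregation-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

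\begin{document}

\begin{abstract}
We study aggregation-diffusion equations with a porous medium diffusion of exponent $m>2$ and an attraction of range $\eps$. This class contains the parabolic-elliptic Patlak-Keller-Segel model and the swarming model of Topaz, Bertozzi and Lewis. On the diffusive time scale, solutions are expected to converge to a one-phase Stefan problem as $\eps\to0$. Kim, Mellet and Wu proved this assuming that the energy converges at positive times. We prove it without that assumption, in every dimension and for all times, for general nonnegative even kernels and all well-prepared initial data. Mushy regions are allowed. We also show that in dimension $d\geq2$ the lower semicontinuity of the dissipation, on which the usual approach to such limits rests, fails for some equations in this class.
\end{abstract}

\maketitle

\section{Introduction}
A population whose members attract one another but resist crowding is commonly described by the \emph{aggregation-diffusion equation}
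\begin{equation}\label{eq:AD}
\pa_t\rho-\dv(\rho\na f'(\rho))+\dv(\rho\na G*\rho)=0\qquad\text{in }(0,\infty)\times\R^d .
\end{equation}
Here $\rho$ is the density of organisms, $f$ is a convex function that penalizes high densities, and $G\ge0$ is an interaction kernel. We normalize $\int G=1$, which only rescales $f$ and time. The model case is $f_m(s)=\frac{s^m}{m-1}$ with $m>2$. If $G-\Delta G=\delta_0$, then \eqref{eq:AD} is the parabolic-elliptic Patlak-Keller-Segel (PKS) system with nonlinear diffusion. For cubic $f$ it is the model of \cite{TBL}.

We are interested in a population of mass $\eps^{-d}\gg1$, seen at distances of order $\eps^{-1}$ and times of order $\eps^{-2}$. In these units the density has mass one and solves
\begin{equation}\tag{$P_\eps$}\label{eq:Peps}
\pa_t\rho^\eps=\dv\big(\rho^\eps\na(f'(\rho^\eps)-\phi^\eps)\big),\qquad \phi^\eps=G_\eps*\rho^\eps,\qquad G_\eps=\eps^{-d}G(\cdot/\eps).
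\end{equation}
Setting $\eps=0$ gives $\pa_t\rho=\dv(\rho\na W'(\rho))$, where
\begin{equation}\label{eq:W}
W(s):=f(s)+as-\tfrac12s^2 .
\end{equation}
For $f=f_m$ and a suitable constant $a$, the function $W$ has two wells of equal depth, at $0$ and at some $\theta>0$. It is concave near $0$, so this formal limit is ill-posed. The expected limit is obtained by replacing $W$ with its convex envelope $F$:
\begin{equation}\tag{$P_0$}\label{eq:P0}
\pa_t\rho=\dv(\rho\na F'(\rho))=\Delta P(\rho),\qquad P(s):=sF'(s)-F(s).
\end{equation}
For $f=f_m$ one finds $P(s)=(s^m-s^2/2)_+$. Since $P$ vanishes on $[0,\theta]$, \eqref{eq:P0} is the enthalpy formulation of a \emph{one-phase Stefan problem}. The set $\{0<\rho<\theta\}$ is its mushy region.

Delgadino \cite[Section 1.1]{Del} raised the problem of passing to the limit in \eqref{eq:Peps} and left it open, even for $d=1$. Kim, Mellet and Wu \cite{KMW} derived \eqref{eq:P0} under the assumption that the energy of the solutions converges, and pointed to the removal of that assumption as an open problem \cite[Section 2]{KMW}. Our main result, Theorem \ref{thm:main}, removes it.

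\medskip

Our starting point comes from the work of Mellet and Rozowski \cite{MR} on the elliptic-parabolic PKS system. They eliminate the density through the formula $\rho=(f')^{-1}((\phi-\ell)_+)$, and read the equation for $\phi$ as a bistable equation in which the Lagrange multiplier $\ell$ acts as a shift. In \eqref{eq:Peps}, the same elimination gives
\begin{equation}\label{eq:bistable}
\phi^\eps=G_\eps*(f')^{-1}\big((\phi^\eps-a+\mu^\eps)_+\big),\qquad \mu^\eps:=f'(\rho^\eps)+a-\phi^\eps .
\end{equation}
The multiplier $\ell=a-\mu^\eps$ is now a function of $x$. However, the energy dissipation makes it nearly constant on most balls of radius $\sim\eps$ where the density stays away from zero. For a constant $\mu>0$, equation \eqref{eq:bistable} preserves order, and a large enough patch of the dense phase invades the whole space. Consequently, a compressed homogeneous phase cannot be finely mixed with any other state.

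This does not yet identify the limit. Droplets separated by vacuum can be at rest although their average density exceeds $\theta$ (Theorem \ref{thm:droplets}), and such states do not follow \eqref{eq:P0}. We must show that the flow never creates them. The invasion property implies that they carry a definite excess of energy. We combine this gap with the \emph{local} balance of energy to show that no excess can appear if there is none initially.

\subsection{Outline of the paper}
Section \ref{sec:results} contains the assumptions and the results. The local energy balance is derived in Section \ref{sec:energy}. Sections \ref{sec:invasion} and \ref{sec:static} are time independent: they contain the invasion property and the energy gap. We let $\eps\to0$ in Section \ref{sec:compact}, prove a chain rule for the limit in Section \ref{sec:chain}, and derive \eqref{eq:P0} in Section \ref{sec:Stefan}. The stationary droplets are constructed in Section \ref{sec:droplets}.

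\section{Main results}\label{sec:results}
We fix $d\ge1$ and $T>0$ and write $Q_T=(0,T)\times\R^d$. The following assumptions hold throughout.
\begin{itemize}[leftmargin=3em]
\item[\bf(F1)] The function $f\in C^1([0,\infty))$ has a locally Lipschitz derivative and $f(0)=f'(0)=0$. There are $m>2$ and $\Lambda\geq1$ such that $\Lambda^{-1}s^{m-2}\le f''(s)\le\Lambda s^{m-2}$ for a.e.\ $s>0$.
\item[\bf(F2)] There are $a,\theta>0$ such that the function $W$ in \eqref{eq:W} is nonnegative and vanishes exactly at $0$ and $\theta$. On $(\theta,\infty)$, it is of class $C^2$ and $W''\ge\Lambda^{-1}$.
\item[\bf(G)] The kernel $G\in W^{1,1}(\R^d)$ is nonnegative and even, $\int G=1$, and $\int|z||\na G(z)|\,dz<\infty$.
\end{itemize}
Every $f(s)=cs^m$ with $c>0$ and $m>2$ satisfies (F1) and (F2), with $c(m-1)\theta^{m-2}=\frac12$ and $W''(\theta)=\frac m2-1$. Assumption (G) holds for the PKS kernel. It does not require $G$ to be radial, monotone or positive definite.

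The convex envelope of $W$ is $F=W\one_{(\theta,\infty)}$, and $F'$ is locally Lipschitz. We will often use
\begin{equation}\label{eq:facts}
f'(\theta)=\theta-a>0,\qquad s^m\le C(s+F(s)),\qquad C^{-1}s^{m-2}\le W''(s)\le Cs^{m-2}\ \text{ for }s>\theta .
\end{equation}

\subsection{Solutions of \eqref{eq:Peps} and their energy}
Let $\Pi(s)=sf'(s)-f(s)$. A \emph{solution of \eqref{eq:Peps}} is a function $\rho^\eps\in C([0,T];L^1(\R^d))\cap L^\infty(Q_T)$ such that each $\rho^\eps(t)$ is a probability density, $\Pi(\rho^\eps)\in L^2(0,T;H^1(\R^d))$, and $\pa_t\rho^\eps=\Delta\Pi(\rho^\eps)-\dv(\rho^\eps\na\phi^\eps)$ in distributions. These are the usual bounded weak solutions; see \cite{Sug,BS,BRB} for existence results. Our theorem applies to any family of them. The $L^\infty$ bound is not assumed to be uniform in $\eps$.

The energies of \eqref{eq:Peps} and \eqref{eq:P0} are
\[
\sJ_\eps(\rho):=\int W(\rho)\,dx+\frac14\iint G_\eps(x-y)|\rho(x)-\rho(y)|^2\,dx\,dy,\qquad \sJ_0(\rho):=\int F(\rho)\,dx .
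\]
We call a nonnegative $\rho^\eps\in L^1\cap L^\infty(\R^d)$ \emph{admissible} if $f'(\rho^\eps)\in H^1(\R^d)$. With $\phi^\eps=G_\eps*\rho^\eps$, and with $\mu^\eps=W'(\rho^\eps)+\rho^\eps-\phi^\eps$ as in \eqref{eq:bistable}, we then set
\[
j^\eps:=-\rho^\eps\na\mu^\eps,\qquad \cD^\eps:=\rho^\eps|\na\mu^\eps|^2,\qquad \sD_\eps(\rho^\eps):=\int\cD^\eps\,dx .
\]
The energy density is
\begin{equation}\label{eq:e}
\begin{aligned}
e^\eps&:=W(\rho^\eps)+\tfrac12\rho^\eps(\rho^\eps-\phi^\eps)\\
&\phantom{:}=W(\rho^\eps)+\frac14\int G(z)|\rho^\eps-\rho^\eps(\cdot-\eps z)|^2\,dz+\frac14\big((\rho^\eps)^2-G_\eps*(\rho^\eps)^2\big).
\end{aligned}
\end{equation}
The last term has integral zero, so $\int e^\eps=\sJ_\eps(\rho^\eps)$. That term also tends to zero in distributions whenever $\rho^\eps$ is bounded in $L^2$. Finally, the energy flux is
\begin{equation}\label{eq:q}
q^\eps(x):=\big(\mu^\eps(x)+\tfrac12\phi^\eps(x)\big)j^\eps(x)+\frac12\int\big(j^\eps(x)\cdot\na G(z)\big)\,z\,\rho^\eps(x-\eps z)\,dz .
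\end{equation}

\begin{proposition}[Energy balance]\label{prop:energy}
If $\rho^\eps$ solves \eqref{eq:Peps}, then $f'(\rho^\eps)\in L^2(0,T;H^1(\R^d))$ and
\begin{equation}\label{eq:EI}
\sJ_\eps(\rho^\eps(t))+\int_0^t\sD_\eps(\rho^\eps)\,ds=\sJ_\eps(\rho^\eps(0))\qquad\text{for all }t\in[0,T].
\end{equation}
For $\zeta\in C_c^\infty(\R^d)$, the function $t\mapsto\int\zeta e^\eps$ is absolutely continuous and
\begin{equation}\label{eq:LEI}
\frac d{dt}\int\zeta e^\eps\,dx=-\int\zeta\cD^\eps\,dx+\int q^\eps\cdot\na\zeta\,dx+\mathcal R^\eps_\zeta .
\end{equation}
Here $\|\mathcal R^\eps_\zeta\|_{L^1(0,T)}\le C_\zeta\,\sigma_\eps\|j^\eps\|_{L^{3/2}(Q_T)}\|\rho^\eps\|_{L^3(Q_T)}$, where $\sigma_\eps:=\int|z||\na G|\min\{1,\eps|z|\}\,dz\to0$.
\end{proposition}

\subsection{Singular limit and derivation of the Stefan problem}
The scheme of Sandier and Serfaty \cite{SS,Ser} would derive \eqref{eq:P0} from the inequality
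\begin{equation}\label{eq:SS}
\liminf_{\eps\to0}\sD_\eps(\rho^\eps)\ge\int\rho|\na F'(\rho)|^2\,dx\qquad\text{whenever }\rho^\eps\wto\rho\text{ with bounded energy}.
\end{equation}
We will see that \eqref{eq:SS} is false in general. The following substitute keeps track of the limit of the energy density.

\begin{theorem}[Energy gap and lower bound for the dissipation]\label{thm:static}
Let $\rho^\eps$ be admissible probability densities with $\sJ_\eps(\rho^\eps)+\sD_\eps(\rho^\eps)$ bounded along a sequence $\eps\to0$. Suppose that $\rho^\eps\to\rho$ and $e^\eps\to e$ in distributions. Then $e\in L^1(\R^d)$ and $e\ge F(\rho)$. Define
\begin{equation}\label{eq:Sp}
S:=\{\rho>\theta,\ e=F(\rho)\},\qquad p:=W'(\rho)\one_S .
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item (gap) For each compact interval $I\subset(\theta,\infty)$ there is $\kappa_I>0$, depending only on $I$, $f$ and $G$, such that $e\ge F(\rho)+\kappa_I$ a.e.\ in $\{\rho\in I\}\setminus S$.
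\item (dissipation) We have $\na p\in L^2(\R^d)$ and $\int\rho|\na p|^2\,dx\le\liminf_{\eps\to0}\sD_\eps(\rho^\eps)$.
\end{enumerate}
\end{theorem}

A \emph{solution of \eqref{eq:P0}} is a nonnegative $\rho\in L^\infty(0,T;L^1(\R^d))\cap L^{m+1}(Q_T)$ which is weakly continuous from $[0,T]$ to $L^m(\R^d)$ and satisfies $\pa_t\rho=\Delta P(\rho)$ in distributions.

\begin{theorem}[Unconditional convergence of \eqref{eq:Peps} to \eqref{eq:P0}]\label{thm:main}
Let $\rho_\init\in L^m(\R^d)$ be a probability density, and let $\rho^\eps$ be solutions of \eqref{eq:Peps} such that
\begin{equation}\label{eq:WP}
\rho^\eps(0)\to\rho_\init\ \text{ in distributions},\qquad \sJ_\eps(\rho^\eps(0))\to\sJ_0(\rho_\init).
\end{equation}
Then \eqref{eq:P0} has a unique solution $\rho$ with $\rho(0)=\rho_\init$, and the following hold for every $t\in[0,T]$ as $\eps\to0$.
\begin{enumerate}[label=(\roman*)]
\item (density) $\rho^\eps(t)\wto\rho(t)$ weakly in $L^m(\R^d)$, and $\int\rho(t)=1$.
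\item (energy) $\sJ_\eps(\rho^\eps(t))\to\sJ_0(\rho(t))$ and $\int_0^t\sD_\eps(\rho^\eps)\,ds\to\int_0^t\!\int\rho|\na F'(\rho)|^2\,dx\,ds$.
\item (phase separation) Let $M(t)=\{0<\rho(t)<\theta\}$. Then $\rho^\eps(t)\to\rho(t)$ strongly in $L^1(\R^d\setminus M(t))$, and $\dist(\rho^\eps(t),\{0,\theta\})\to0$ in $L^1(M(t))$.
\end{enumerate}
\end{theorem}

No regularity of the free boundary is required. Condition \eqref{eq:WP} concerns only $t=0$, and it can be met for every $\rho_\init$. Indeed, $\sJ_\eps(v)\to\int W(v)$ for each fixed $v\in L^1\cap L^\infty$. One can therefore truncate $\rho_\init$, replace its values in $(0,\theta)$ by fine mixtures of $0$ and $\theta$, and take a diagonal sequence. If there is no initial mushy region, no preparation is needed.

\begin{corollary}\label{cor:strong}
Let $\rho_\init$ be a bounded probability density with values in $\{0\}\cup[\theta,\infty)$, and let $\rho^\eps$ solve \eqref{eq:Peps} with $\rho^\eps(0)=\rho_\init$. Then, for every $t\in[0,T]$, $\rho^\eps(t)$ converges strongly in $L^1(\R^d)$ to the solution $\rho(t)$ of \eqref{eq:P0}.
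\end{corollary}

Our last result shows that, in the class (F1)--(F2), inequality \eqref{eq:SS} can fail and \eqref{eq:WP} cannot be weakened to a bound on the energy. We do not know whether \eqref{eq:SS} holds for pure power laws.

\begin{theorem}[Stationary droplets]\label{thm:droplets}
Let $d\ge2$ and $m>2$. Let $G\in C^1_c(\R^d)$ satisfy (G) and be radially nonincreasing, with $\{G>0\}=B_1$. There exist $f$ satisfying (F1)--(F2), a cube $Q$, and stationary solutions $\rho^\eps$ of \eqref{eq:Peps}, along a sequence $\eps\to0$, such that
\[
\sup_\eps\sJ_\eps(\rho^\eps)<\infty,\qquad\sD_\eps(\rho^\eps)=0,\qquad\rho^\eps\wto2\theta\one_Q .
\]
The limit is not a stationary solution of \eqref{eq:P0}, and $F'(2\theta\one_Q)\notin H^1(\R^d)$.
\end{theorem}

\subsection{Relationship to prior work}
The Stefan regime was found by formal asymptotics by Pego \cite{Pego} for the Cahn-Hilliard equation, and by Giacomin and Lebowitz \cite{GL} for a nonlocal model. Bellettini, Bertini, Mariani and Novaga \cite{BBMN} justified it for the one-dimensional Cahn-Hilliard equation with well-prepared data, and Delgadino \cite{Del} treated the case of mobility $\rho$. Both papers allow several intervals of nonconvexity, which we do not. Both prove the analogue of \eqref{eq:SS}, and they control oscillations by integrating the chemical potential against $\pa_x\rho$. As noted in \cite{Del}, this step has no counterpart for \eqref{eq:Peps}.

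The closest result to ours is in \cite{KMW}, where the $\Gamma$-convergence of $\sJ_\eps$ to $\sJ_0$ and the conditional convergence of \eqref{eq:Peps} to \eqref{eq:P0} are proved. The convergence of the energy, which is a hypothesis there, is part (ii) of Theorem \ref{thm:main}. We are not aware of an earlier unconditional derivation of \eqref{eq:P0} from \eqref{eq:Peps} in any dimension. Other scalings of PKS systems lead to Hele-Shaw flows with surface tension \cite{M23,Roz,JM} or to volume-preserving mean-curvature flow \cite{MR}. We do not address those limits.

Besides the elimination of the density from \cite{MR} (see also \cite{M23}), we use several known tools. Section \ref{sec:invasion} adapts the spreading argument for bistable equations \cite{AW}, with a variational subsolution in the spirit of \cite{BL} and the sliding method \cite{BN}. The additional difficulty there is that the value of the multiplier has to be carried along with the subsolution. A covariance argument for Young measures, like the one in Section \ref{sec:static}, appears in \cite{BBMN}. Section \ref{sec:chain} is a renormalization by mollification, as in \cite{DL}, applied to the pair $(\rho,e)$. The final comparison of energies follows \cite{SS,Ser}, and the uniqueness argument is that of \cite{BC}.

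\section{The energy balance (Proof of Proposition \ref{prop:energy})}\label{sec:energy}
We recall the standard chain rule of Alt and Luckhaus \cite{AL}. Let $0\le\rho\in C([0,T];L^1)\cap L^\infty(Q_T)$ with $\pa_t\rho\in L^2(0,T;H^{-1})$. Let $H\in C^1$ be convex with $H(0)=H'(0)=0$ and $H'(\rho)\in L^2(0,T;H^1)$. Then, for $\zeta\in W^{1,\infty}(\R^d)$,
\begin{equation}\label{eq:AL}
\int\zeta H(\rho(t_2))\,dx-\int\zeta H(\rho(t_1))\,dx=\int_{t_1}^{t_2}\langle\pa_t\rho,\zeta H'(\rho)\rangle\,dt .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
We drop the superscript $\eps$. For $k>0$, the function $H'(s)=(s^{m-2}-k)_+$ is a locally Lipschitz function of $\Pi(s)$, so \eqref{eq:AL} applies with $\zeta=1$. By (F1) and Young's inequality,
\[
\iint_{\{\rho^{m-2}>k\}}\rho^{2m-4}|\na\rho|^2\le C\int\rho(0)^{m-1}+C\iint|\na\phi|^2<\infty .
\]
Letting $k\to0$ gives $f'(\rho)\in L^2(0,T;H^1)$, and so $\pa_t\rho+\dv j=0$.

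Let $\zeta\in C_c^\infty$ or $\zeta=1$. We write $e=f(\rho)+a\rho-\frac12\rho\phi$. Using \eqref{eq:AL} with $H=f$ and the evenness of $G$, we obtain
\[
\frac d{dt}\int\zeta e\,dx=\int j\cdot\na\Big[\zeta\mu+\tfrac12\big(\zeta\phi-G_\eps*(\zeta\rho)\big)\Big]dx .
\]
For $\zeta=1$ this is \eqref{eq:EI}. In general, $j\cdot\na(\zeta\mu)=-\zeta\cD+\mu j\cdot\na\zeta$ and
\[
\na\big(\zeta\phi-G_\eps*(\zeta\rho)\big)(x)=\phi(x)\na\zeta(x)+\int\na G(z)\,\frac{\zeta(x)-\zeta(x-\eps z)}\eps\,\rho(x-\eps z)\,dz .
\]
The difference quotient equals $z\cdot\na\zeta(x)$ up to an error of at most $C_\zeta|z|\min\{1,\eps|z|\}$. H\"older's inequality now gives \eqref{eq:LEI} with the stated remainder.
\end{proof}

The flux $q^\eps$ is of size $(\rho^\eps)^{m-1/2}\sqrt{\cD^\eps}$, so we need more integrability than the energy provides. It comes from the relation $f'(\rho^\eps)=\mu^\eps-a+\phi^\eps$ and the fact that $m>2$. Set
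\[
\gamma:=\frac{2m-1}{2m-2},\qquad b:=\frac{2m}{2m-1},\qquad w^\eps:=(\mu^\eps-a)_+^\gamma,\qquad Y^\eps:=(\rho^\eps)^{2m-1}.
\]

\begin{lemma}[Higher integrability]\label{lem:int}
Let $\rho^\eps$ be an admissible probability density with $\sJ_\eps(\rho^\eps)\le E$. Then $\|\rho^\eps\|_{L^m}\le C_E$, and
\begin{gather}
w^\eps\le C(\rho^\eps)^{m-1/2},\qquad|\na w^\eps|^2\le C\cD^\eps,\label{eq:w}\\
Y^\eps\le C(w^\eps)^2+\tfrac12G_\eps*Y^\eps+C\,G_\eps*\min\{\rho^\eps,1\},\label{eq:Y}\\
\int(w^\eps)^2+(w^\eps)^{2+2b/d}+Y^\eps\,dx\le C_E\big(1+\sD_\eps(\rho^\eps)\big),\label{eq:int}
\end{gather}
with constants independent of $\eps$.
\end{lemma}
\begin{proof}
The $L^m$ bound follows from \eqref{eq:facts}. Since $\phi^\eps\ge0$, we have $(\mu^\eps-a)_+\le f'(\rho^\eps)\le C(\rho^\eps)^{m-1}$. Together with $2\gamma-2=\frac1{m-1}$, this gives \eqref{eq:w}.

Next, raise $f'(\rho^\eps)\le(\mu^\eps-a)_++\phi^\eps$ to the power $2\gamma$. By (F1) and Jensen's inequality, $Y^\eps\le C(w^\eps)^2+C\,G_\eps*(\rho^\eps)^{2\gamma}$. As $1<2\gamma<2m-1$, we have $Cs^{2\gamma}\le\frac12s^{2m-1}+C'\min\{s,1\}$, and \eqref{eq:Y} follows.

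By \eqref{eq:w}, $\|w^\eps\|_{L^b}\le C_E$. The Gagliardo-Nirenberg inequality $\int w^{2+2b/d}\le C\|\na w\|_{L^2}^2\|w\|_{L^b}^{2b/d}$ and the inequality $w^2\le w^b+w^{2+2b/d}$ bound the first two terms of \eqref{eq:int}. For the third, integrate \eqref{eq:Y}, noting that $Y^\eps\in L^1$.
\end{proof}

\section{Invasion by the dense phase}\label{sec:invasion}
In this section $\eps=1$. For an admissible $v$ of arbitrary mass, we write $\phi=G*v$ and define $\mu$ by
\begin{equation}\label{eq:elim}
f'(v)=\phi-a+\mu .
\end{equation}

\begin{lemma}[Subsolution]\label{lem:sub}
For each $\tau>0$ there are $R>0$ and a function $\ul v:\R^d\to[0,\theta]$, vanishing outside $B_R$ and with $\int\ul v>0$, such that $\ul\phi:=G*\ul v$ satisfies
\begin{equation}\label{eq:sub}
f'(\ul v)\le\ul\phi-a+\tau\quad\text{on }K:=\{\ul v>0\},\qquad\sup\ul\phi>\theta-\tau .
\end{equation}
\end{lemma}
\begin{proof}
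Let $\ul v$ minimize
\[
\sJ_1(v)-\tau\int v=\int f(v)+(a-\tau)v-\tfrac12v\,G*v
\]
among functions with $0\le v\le\theta\one_{B_R}$. A minimizer exists because $f$ is convex and the quadratic term is weakly-$*$ continuous on this set. Comparing $\ul v$ with $(1-s\one_A)\ul v$, for measurable $A$ and $s\to0^+$, gives the first inequality a.e.\ on $K$. We redefine $\ul v$ as $0$ on the exceptional null set.

As $R\to\infty$, dominated convergence gives
\[
\sJ_1(\theta\one_{B_R})=\frac{\theta^2}4\int G(z)\,|B_R\triangle(B_R+z)|\,dz=o(R^d).
\]
Since $\sJ_1(\ul v)\geq0$, minimality yields $\|\theta\one_{B_R}-\ul v\|_{L^1}=o(R^d)$. Hence the average of $\ul\phi$ over $B_R$ tends to $\theta$, and any large $R$ will do.
\end{proof}

\begin{proposition}[Invasion]\label{prop:inv}
Let $\delta>0$. There are $R_0>1$, $\eta_0\in(0,1)$ and, for each $\eta>0$, a number $L\ge R_0$, such that the following holds. Let $v$ be admissible with
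\[
\alpha[v]:=|\{v<\theta\}\cap B_{R_0}|/|B_{R_0}|\le\eta_0 .
\]
\begin{enumerate}[label=(\roman*)]
\item We have $v\ge\theta$ a.e.\ in $B_1\cap\{\mu>\delta\}$.
\item If $|\{\mu>2\delta\}\cap B_1|\ge\frac12|B_1|$ and $\int_{B_L}v|\na\mu|^2\le1/L$, then $\alpha[v]\le\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:sub} with $\tau=\delta/2$. Choose $R_0>R+1$ with $\theta\int_{|z|>R_0-R-1}G\le\tau/2$. Then choose $\eta_0$ so that $\theta\int_AG\le\tau/2$ whenever $|A|\le\eta_0|B_{R_0}|$. If $\alpha[v]\le\eta_0$, these choices and \eqref{eq:elim}, \eqref{eq:facts} give
\begin{equation}\label{eq:start}
\phi\ge\theta-\tau\ \text{ in }B_{R+1},\qquad v\ge\theta\ \text{ a.e.\ in }B_{R+1}\cap\{\mu\ge\tau\}.
\end{equation}
This proves (i).

Suppose that, for some $\eta>0$, (ii) fails for every $L$. Then there are admissible $v_n$ with
\[
\eta<\alpha[v_n]\le\eta_0,\qquad|\{\mu_n>4\tau\}\cap B_1|\ge\tfrac12|B_1|,\qquad v_n|\na\mu_n|^2\to0\ \text{ in }L^1_{\rm loc}(\R^d).
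\]
For a bounded measurable set $O$, we write $X_n\succeq X$ on $O$ if $|\{X_n<X-s\}\cap O|\to0$ for every $s>0$.

\medskip\noindent{\bf Step 1: Propagation of the multiplier.} Let $B$ be a ball on which $\phi_n\ge a-3\tau$ for large $n$, and suppose that $\liminf_n|\{\mu_n>4\tau-s\}\cap B|>0$ for every $s>0$. We claim that $\mu_n\succeq4\tau$ on $B$.

For $0<s<\tau/4$, let $T_n=\min\{(\mu_n-4\tau+2s)_+,s\}$. On $B\cap\{T_n>0\}$, \eqref{eq:elim} gives $f'(v_n)\ge\tau/2$, so $v_n$ is bounded below there. Hence $\na T_n\to0$ in $L^2(B)$. Moreover $T_n=s$ on a subset of $B$ whose measure is bounded below. By Poincar\'e's inequality, $T_n\to s$ in $L^2(B)$. Thus $|\{\mu_n<4\tau-2s\}\cap B|\to0$, which proves the claim.

\medskip\noindent{\bf Step 2: Sliding.} Since $\ul\phi$ is uniformly continuous, there is $r\in(0,1)$ such that $|\ul\phi(x)-\ul\phi(x')|\le\tau$ for $|x-x'|\le2r$. We say that $y\in\R^d$ is \emph{reached} if
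\[
\mu_n\succeq4\tau\ \text{ on }y+K+B_r\qquad\text{and}\qquad v_n\succeq\ul v(\cdot-y)\ \text{ on }y+K .
\]
By \eqref{eq:start} and $\theta>a$, Step 1 applies to $B_{R+1}$. The second part of \eqref{eq:start} then shows that $0$ is reached.

Assume that $y$ is reached. The functions $(\ul v(\cdot-y)-v_n)_+$ are uniformly bounded, vanish outside $y+K$, and tend to zero in measure. Their convolutions with $G\in L^1$ therefore tend to zero uniformly. Since $G\geq0$, we get for large $n$
\begin{equation}\label{eq:philow}
\phi_n\ge\ul\phi(\cdot-y)-\tau\qquad\text{in }\R^d .
\end{equation}
For $k\in K$, \eqref{eq:sub} gives $\ul\phi(k)\ge a-\tau$, so $\phi_n\ge a-3\tau$ on $B_{2r}(y+k)$. Also $\mu_n\succeq4\tau$ on $B_r(y+k)$. By Step 1, $\mu_n\succeq4\tau$ on $B_{2r}(y+k)$. Finitely many of these balls cover $y+K+B_{2r}$ up to arbitrarily small measure, so $\mu_n\succeq4\tau$ on that set.

Now let $|y'-y|\le r$. Then $\mu_n\succeq4\tau$ on $y'+K+B_r$. On $y'+K$, by \eqref{eq:elim}, \eqref{eq:philow} and \eqref{eq:sub},
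\[
f'(v_n)\succeq\ul\phi(\cdot-y')-a+2\tau\ge f'(\ul v(\cdot-y'))+\tau .
\]
So $y'$ is reached. It follows that every point of $\R^d$ is reached.

\medskip\noindent{\bf Step 3: Conclusion.} Since $K\neq\emptyset$, Step 2 gives $\mu_n\succeq4\tau$ on $B_{R_0}$. Given $x$, choose $y$ with $\ul\phi(x-y)>\theta-\tau$. By \eqref{eq:philow}, $\phi_n(x)\ge\theta-2\tau$ for large $n$. Hence $f'(v_n)\succeq f'(\theta)+2\tau$ on $B_{R_0}$. This forces $\alpha[v_n]\to0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:inv}
If $v$ is admissible and $\eta<\alpha[v]\le\eta_0$, then $|\{\mu>3\delta\}\cap B_1|\le C_{\delta,\eta}\int_{B_L}v|\na\mu|^2$.
\end{corollary}
\begin{proof}
This is clear if the integral exceeds $1/L$. Otherwise, by (ii), $(\mu-2\delta)_+$ vanishes on at least half of $B_1$. Poincar\'e's inequality and (i) then give $\int_{B_1}(\mu-2\delta)_+^2\le C\theta^{-1}\int_{B_1}v|\na\mu|^2$.
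\end{proof}

\section{The energy gap (Proof of Theorem \ref{thm:static})}\label{sec:static}
We may assume that $\sD_\eps(\rho^\eps)$ converges to its lower limit, and we extract further subsequences freely. By Lemma \ref{lem:int}, $\rho^\eps$ is bounded in $L^1\cap L^{2m-1}$. Hence $W'(\rho^\eps)$ and $\mu^\eps$ are bounded in $L^2_{\rm loc}$, while $W(\rho^\eps)$, $\rho^\eps W'(\rho^\eps)$ and $\rho^\eps(\rho^\eps-\phi^\eps)$ are bounded in $L^{3/2}_{\rm loc}$. Let $\nu=(\nu_x)$ be the Young measure of $\rho^\eps$, and let $k$ be the weak limit of $\rho^\eps(\rho^\eps-\phi^\eps)$. By \eqref{eq:e}, we have $k\ge0$, $\int e\le\sup_\eps\sJ_\eps(\rho^\eps)$, and
\begin{equation}\label{eq:enu}
e=\int W(s)\,d\nu(s)+\tfrac12k\ge F(\rho).
\end{equation}

\noindent{\bf Step 1: A compact quantity.} Fix $\delta>0$, take $R_0,\eta_0$ from Proposition \ref{prop:inv}, and set
\begin{gather*}
\alpha^\eps(x):=\alpha[\rho^\eps(x+\eps\,\cdot)],\qquad\chi^\eps:=\min\{1,(2-2\alpha^\eps/\eta_0)_+\},\\
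\psi_\delta(s):=\delta^{-1}\arctan\big(\delta(s-3\delta)_+\big),\qquad z^\eps:=\chi^\eps\,\psi_\delta(\mu^\eps).
\end{gather*}
Thus $\alpha^\eps(x)$ is the average of $\one_{\{\rho^\eps<\theta\}}$ over $B_{R_0\eps}(x)$. In particular,
\begin{equation}\label{eq:alpha}
|\na\alpha^\eps|\le C/\eps,\qquad\alpha^\eps-\one_{\{\rho^\eps<\theta\}}\wto0\ \text{ weakly-$*$ in }L^\infty .
\end{equation}
If $\eta<\alpha^\eps(x)\le\eta_0$, then Corollary \ref{cor:inv} gives, after rescaling,
\[
|\{\mu^\eps>3\delta\}\cap B_\eps(x)|\le C\eps^2\int_{B_{L\eps}(x)}\cD^\eps .
\]
We sum over a maximal $\eps$-separated set of such points $x$. The balls $B_{L\eps}(x)$ have bounded overlap, so
\begin{equation}\label{eq:bad}
|\{\eta<\alpha^\eps\le\eta_0,\ \mu^\eps>3\delta\}|\le C_{\delta,\eta}\,\eps^2\sD_\eps(\rho^\eps)\qquad\text{for every }\eta>0 .
\end{equation}
Write $\na z^\eps=V^\eps+\psi_\delta(\mu^\eps)\na\chi^\eps$, where $V^\eps=\chi^\eps\psi_\delta'(\mu^\eps)\na\mu^\eps$. By \eqref{eq:alpha}, and \eqref{eq:bad} with $\eta=\eta_0/2$, the second term is $O(\eps)$ in $L^1$. By Proposition \ref{prop:inv}(i), $\rho^\eps\ge\theta$ a.e.\ in $\{\chi^\eps>0,\ \mu^\eps>\delta\}$, so
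\begin{equation}\label{eq:V}
\theta|V^\eps|^2\le\rho^\eps|V^\eps|^2\le\cD^\eps .
\end{equation}
Consequently $z^\eps\to z$ in $L^1_{\rm loc}$ and a.e., and $V^\eps\wto\na z$ in $L^2$.

\medskip\noindent{\bf Step 2: The limit on $Z:=\{z>0\}$.} For a.e.\ $x\in Z$, we have $\alpha^\eps(x)<\eta_0$ and $\mu^\eps(x)>3\delta$ for small $\eps$. By \eqref{eq:bad}, $\alpha^\eps\to0$ locally in measure on $Z$. This has two consequences. First, by \eqref{eq:alpha}, $\nu_x$ is supported in $[\theta,\infty)$ for a.e.\ $x\in Z$. Second, $\psi_\delta(\mu^\eps)\to z$ locally in measure on $Z$. Since $\mu^\eps$ is bounded in $L^2_{\rm loc}$, it follows that $\mu^\eps\to\bar\mu:=\psi_\delta^{-1}(z)\in(3\delta,\infty)$ in $L^{3/2}$ on bounded subsets of $Z$.

We pass to the weak limit in $\mu^\eps=W'(\rho^\eps)+\rho^\eps-\phi^\eps$, and in the same identity multiplied by $\rho^\eps$. As $\rho^\eps\wto\rho$ and $\phi^\eps\wto\rho$ in $L^3$, we find a.e.\ in $Z$
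\[
\bar\mu=\int W'(s)\,d\nu(s),\qquad\rho\bar\mu=\int sW'(s)\,d\nu(s)+k .
\]
Therefore $\int(s-\rho)(W'(s)-W'(\rho))\,d\nu(s)+k=0$. Since $W'$ is strictly increasing on $[\theta,\infty)$, we get $\nu=\delta_\rho$ and $k=0$. With \eqref{eq:enu}, this shows that, up to a null set,
\begin{equation}\label{eq:Z}
Z\subset\{p>3\delta\},\qquad z=\psi_\delta(p)\ \text{ on }Z,\qquad\rho^\eps\to\rho\ \text{ in }L^1\text{ on bounded subsets of }Z .
\end{equation}

\noindent{\bf Step 3: A small excess of energy implies $z>0$.} Let $I\subset(\theta,\infty)$ be a compact interval with $\min_IW'>3\delta$, and fix $\lambda\in(3\delta,\min_IW')$. For $c\in I$ and $s\ge0$, (F1) and (F2) give
\[
W(s)-W(c)-W'(c)(s-c)\ge C_I^{-1}\big(|s-c|^2+|s-c|^m\big)
\]
and $|W'(s)-W'(c)|\le C_I(|s-c|+|s-c|^m)$. Let $D=e-F(\rho)$. Taking $c=\rho(x)$, integrating against $\nu_x$ and using \eqref{eq:enu}, we obtain
\[
\xi:=\int|W'(s)-W'(\rho)|+2|s-\rho|\,d\nu(s)\le C_I(\sqrt D+D)\qquad\text{a.e.\ in }\{\rho\in I\}.
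\]
The function $\xi$ is the weak $L^2_{\rm loc}$ limit of
\[
\xi^\eps:=|W'(\rho^\eps)-W'(\rho)|+|\rho^\eps-\rho|+G_\eps*|\rho^\eps-\rho|+|\rho-G_\eps*\rho| .
\]
Since $\xi^\eps$ dominates both $|\rho^\eps-\rho|$ and $|\mu^\eps-W'(\rho)|$, we have $\one_{\{\rho^\eps<\theta\}}+\one_{\{\mu^\eps<\lambda\}}\le C\xi^\eps$ on $\{\rho\in I\}$. On the other hand,
\[
z^\eps\ge\psi_\delta(\lambda)\big(1-2\alpha^\eps/\eta_0-\one_{\{\mu^\eps<\lambda\}}\big).
\]
Taking weak limits and using \eqref{eq:alpha}, we get $z\ge\psi_\delta(\lambda)(1-C(\sqrt D+D))$ a.e.\ in $\{\rho\in I\}$. Hence there is $\kappa(I,\delta)>0$, independent of the sequence, such that, up to a null set,
\begin{equation}\label{eq:gap}
\{\rho\in I,\ D<\kappa(I,\delta)\}\subset Z .
\end{equation}

\noindent{\bf Step 4: Conclusion.} Given $I$, take $\delta=\frac14\min_IW'$. Then \eqref{eq:gap} and \eqref{eq:Z} prove (i).

Now fix $\delta$ and let $I$ exhaust $\{s>\theta:W'(s)>3\delta\}$. We find $Z=\{p>3\delta\}$, so $z=\psi_\delta(p)$ a.e.\ in $\R^d$. By \eqref{eq:V} and \eqref{eq:Z}, $\sqrt{\rho^\eps}\,V^\eps\wto\sqrt\rho\,\na z$ in $L^2(Z)$. Moreover $\na z=0$ a.e.\ outside $Z$. Thus
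\[
\theta\int|\na\psi_\delta(p)|^2\le\int\rho|\na\psi_\delta(p)|^2\le\lim_{\eps\to0}\sD_\eps(\rho^\eps).
\]
As $\delta\to0$, $\psi_\delta(p)\to p$ in $L^1_{\rm loc}$, and (ii) follows by weak lower semicontinuity.\qed

\section{Convergence of the density and of the energy density}\label{sec:compact}
In Sections \ref{sec:compact}--\ref{sec:Stefan}, $\rho^\eps$ is as in Theorem \ref{thm:main}. We use the conventions $0/0=0$ and $c/0=\infty$ for $c>0$.

\begin{proposition}\label{prop:limit}
Every sequence $\eps\to0$ has a subsequence along which, for all $t\in[0,T]$, $\rho^\eps(t)\wto\rho(t)$ in $L^m$ and $e^\eps(t)\to e(t)$ in distributions. The limits have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\rho\in L^{2m-1}(Q_T)$ is weakly continuous in time with values in $L^m$. Moreover $\int\rho(t)=1$ and $\pa_t\rho+\dv j=0$, where $\int_0^t\!\int|j|^2/\rho\le\liminf\int_0^t\sD_\eps(\rho^\eps)$ for all $t$.
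\item For all $t$, $e(t)$ is a measure with $e(t)\ge F(\rho(t))$ and $e(t)(\R^d)\le\liminf\sJ_\eps(\rho^\eps(t))$. In particular, $e(0)=F(\rho_\init)$.
\item For a.e.\ $t$, $e(t)\in L^1$ and the gap property of Theorem \ref{thm:static}(i) holds. With $S$ and $p$ as in \eqref{eq:Sp}, we have $\na p\in L^2(Q_T)$ and $\int_0^t\!\int\rho|\na p|^2\le\liminf\int_0^t\sD_\eps(\rho^\eps)$ for all $t$.
\item There are $0\le w\in L^2(0,T;H^1)$ and a vector field $q$ such that
\[
w\le C(1+\rho)^{m-1/2},\qquad e\le C(1+w^2),\qquad|q|^2/(1+w^2)\in L^1(Q_T),
\]
and, for $0\le t_1<t_2\le T$ and $0\le\zeta\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:LEI0}
\int\zeta\,de(t_2)-\int\zeta\,de(t_1)\le\int_{t_1}^{t_2}\!\!\int q\cdot\na\zeta\,dx\,dt .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:EI} and Lemma \ref{lem:int}, $\cD^\eps$ is bounded in $L^1(Q_T)$, and $\rho^\eps$ is bounded in $L^\infty(0,T;L^1\cap L^m)$ and in $L^{2m-1}(Q_T)$. Hence $\rho^\eps$ is bounded in $L^3(Q_T)$, and $|j^\eps|=\sqrt{\rho^\eps\cD^\eps}$ is bounded in $L^{3/2}(Q_T)$ and in $L^2(0,T;L^1)$. Let $j$ be a weak limit of $j^\eps$. The Arzel\`a-Ascoli theorem gives the convergence of $\rho^\eps(t)$ for all $t$. Mass is conserved because $j\in L^1(Q_T)$, and the bound in (i) follows from the joint convexity and lower semicontinuity of $|j|^2/\rho$.

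Let $N=G+|z||\na G|\in L^1$ and $N_\eps=\eps^{-d}N(\cdot/\eps)$. From \eqref{eq:q}, Jensen's inequality and $2m-1>3$, we get
\begin{equation}\label{eq:qbound}
|q^\eps|^2\le C\rho^\eps\big(1+(\rho^\eps)^{2m-2}+N_\eps*(\rho^\eps)^2\big)\cD^\eps\le C(1+Y^\eps+N_\eps*Y^\eps)\,\cD^\eps .
\end{equation}
By \eqref{eq:LEI}, the functions $t\mapsto\int\zeta e^\eps$ are therefore bounded in $W^{1,1}(0,T)$ for each $\zeta\in C_c^\infty$. Since $e^\eps$ is bounded in $L^\infty(0,T;L^1)$, Helly's theorem and a diagonal argument give the convergence of $e^\eps(t)$ for all $t$. Part (ii) follows from \eqref{eq:e}, the convexity of $F\le W$, and \eqref{eq:WP}.

For a.e.\ $t$, we have $\liminf\sD_\eps(\rho^\eps(t))<\infty$. We apply Theorem \ref{thm:static} along a subsequence realizing this lower limit. The subsequence depends on $t$, but $S$ and $p$ are determined by $\rho(t)$ and $e(t)$ alone. Fatou's lemma then gives (iii).

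It remains to prove (iv). By \eqref{eq:int}, we may assume that $(w^\eps)^2$ converges weakly in $L^{1+b/d}(Q_T)$ to an integrable function, which we write as $w^2$ with $w\ge0$. The functional $u\mapsto\iint|\na\sqrt u|^2$ is convex and lower semicontinuous, so $\na w\in L^2(Q_T)$ by \eqref{eq:w}.

To bound $w$, let $y^\eps=((w^\eps)^{2/(2m-1)}-1)_+$. By \eqref{eq:w}, $y^\eps\le C\rho^\eps$ and $\na y^\eps$ is bounded in $L^2(Q_T)$. If $\varphi_r$ is a standard mollifier in $x$, then $\|y^\eps-\varphi_r*y^\eps\|_{L^2(Q_T)}\le Cr$, and $\varphi_r*y^\eps\le C\varphi_r*\rho^\eps\to C\varphi_r*\rho$ pointwise. Letting $\eps\to0$ and then $r\to0$, we see that $(y^\eps-C\rho)_+\to0$ locally in measure. Since $(w^\eps)^2\le(1+y^\eps)^{2m-1}$ and $(w^\eps)^2$ is equi-integrable, we conclude that $w^2\le(1+C\rho)^{2m-1}$.

Let the finite measure $Y$ be a weak-$*$ limit of $Y^\eps$ on $[0,T]\times\R^d$. Then $G_\eps*Y^\eps\to Y$ and $N_\eps*Y^\eps\to\|N\|_{L^1}Y$ in the same sense. By \eqref{eq:Y}, $Y\le Cw^2+\frac12Y+C$, so $Y\le C(1+w^2)$. As $e^\eps\le C(1+Y^\eps)$, this gives the bound on $e$. By \eqref{eq:qbound} and the Cauchy-Schwarz inequality,
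\[
\limsup_{\eps\to0}\iint|\xi||q^\eps|\le C\Big(\iint\xi^2(1+w^2)\Big)^{1/2}\qquad\text{for all }\xi\in C_c([0,T]\times\R^d).
\]
Along a subsequence, $|q^\eps|$ and $q^\eps$ thus converge as measures to functions $\bar q$ and $q$, with $|q|\le\bar q$ and $\bar q^2/(1+w^2)\in L^1(Q_T)$. Since $\bar q$ gives no mass to time slices, we can integrate \eqref{eq:LEI} over $(t_1,t_2)$, discard the dissipation and pass to the limit. This proves \eqref{eq:LEI0}.
\end{proof}

\section{A chain rule for the limit}\label{sec:chain}
At this stage we only know that $p$ has a gradient, and not that $F'(\rho)$ has one. The gap and the inequality \eqref{eq:LEI0} are nevertheless enough for one half of the chain rule.

\begin{proposition}\label{prop:chain}
For every $t\in[0,T]$, we have $\displaystyle\sJ_0(\rho(t))\ge\sJ_0(\rho_\init)+\int_0^t\!\!\int\na p\cdot j\,dx\,ds$.
\end{proposition}
\begin{proof}
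Let $\omega(x)=c_d\exp(-\sqrt{1+|x|^2})$, normalized by $\int\omega=1$. We write $\omega_r=r^{-d}\omega(\cdot/r)$, and $u_r=\omega_r*u$ for convolution in $x$. Since $|\na\omega|\le\omega$, we have $|\na u_r|\le r^{-1}|u|_r$. Since $\omega$ is log-concave, it satisfies a Poincar\'e inequality \cite{Bob}. By scaling, the probability measures $d\pi=\omega_r(x-y)\,dy$ satisfy
\begin{equation}\label{eq:Poinc}
\int\Big|u-\int u\,d\pi\Big|^2d\pi\le Cr^2\int|\na u|^2\,d\pi .
\end{equation}
In particular, $\int u^2d\pi\le2Cr^2\int|\na u|^2d\pi$ if $\pi(\{u=0\})\ge\frac12$. Set
\[
g:=|\na p|^2+|\na w|^2+\frac{|j|^2}\rho+\frac{|q|^2}{1+w^2}\in L^1(Q_T),\qquad D_r:=e_r-F(\rho_r).
\]

\noindent{\bf Step 1: A renormalized inequality.} Fix $h\in C_c^2((\theta,\infty))$ with $0\le h\le F$. Choose compact intervals $I,I',I''\subset(\theta,\infty)$ such that each of the sets $\supp h\subset I\subset I'\subset I''$ lies in the interior of the next. Let
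\[
c_1:=\inf\{F(s)-F(c)-F'(c)(s-c):c\in I,\ s\in[0,\infty)\setminus I'\}>0,\qquad\kappa:=\tfrac14\min\{c_1,\kappa_{I'}\}.
\]
Let $\Theta$ be smooth and nonincreasing, with $\Theta=1$ on $(-\infty,\kappa]$ and $\Theta=0$ on $[2\kappa,\infty)$. The function
\[
\Phi(s,E):=h(s)\,\Theta(E-F(s))
\]
has bounded continuous derivatives up to order two, and $\pa_E\Phi\le0$.

Since $j,q\in L^1(Q_T)+L^2(Q_T)$, a cutoff argument allows us to use $\omega_r(x-\cdot)$ as a test function in Proposition \ref{prop:limit}. For each $x$ we find that $\pa_t\rho_r=-\dv j_r$, and that $e_r+\int_0^t\dv q_r\,ds$ is nonincreasing on $[0,T]$. The chain rule for $BV$ functions of one variable and the sign of $\pa_E\Phi$ give
\[
\Phi(\rho_r,e_r)\Big|_0^t\ge-\int_0^t\pa_s\Phi(\rho_r,e_r)\dv j_r+\pa_E\Phi(\rho_r,e_r)\dv q_r\,dt' .
\]
At each time, the set $\{\rho_r\in I\}$ is compact and has measure at most $1/\theta$. We may thus integrate in $x$ and integrate by parts. Since $\Phi(\rho_r,e_r)\le F(\rho_r)\le F(\rho)_r$, we obtain
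\begin{equation}\label{eq:ren}
\begin{gathered}
\sJ_0(\rho(t))\ge\int\Phi(\rho_r,e_r)(0)\,dx+\int_0^t\!\!\int\mathcal I_r,\\
\mathcal I_r:=\na[\pa_s\Phi(\rho_r,e_r)]\cdot j_r+\na[\pa_E\Phi(\rho_r,e_r)]\cdot q_r .
\end{gathered}
\end{equation}
The integrand $\mathcal I_r$ vanishes outside $O_r:=\{\rho_r\in I,\ D_r\le2\kappa\}$. Where $D_r<\kappa$, it equals $h''(\rho_r)\na\rho_r\cdot j_r$.

\medskip\noindent{\bf Step 2: We show that $|\mathcal I_r|\le Cg_r$.} Constants may depend on $h$, but not on $r$. Fix a time outside a null set, and a point $x$ of $O_r$ at that time. Let $\pi$ be as in \eqref{eq:Poinc}. By convexity, for every $c\ge0$,
\begin{equation}\label{eq:Dr}
D_r(x)\le\int\big[e-F(\rho)\big]+\big[F(\rho)-F(c)-F'(c)(\rho-c)\big]\,d\pi,
\end{equation}
with equality for $c=\rho_r(x)$. Both brackets are nonnegative. For $c=\rho_r(x)\in I$, the second is at least $4\kappa$ where $\rho\notin I'$. By the gap, the first is at least $4\kappa$ on $\{\rho\in I'\}\setminus S$. Write $J'=W'(I')$ and $J''=W'(I'')$. Since $D_r(x)\le2\kappa$, it follows that
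\[
\pi(\{p\in J'\})=\pi(S\cap\{\rho\in I'\})\ge\tfrac12 .
\]
On this set, $w$ is bounded by a constant $M$, by Proposition \ref{prop:limit}(iv). We apply the Poincar\'e inequality to $\dist(p,J')$ and to $(w-M)_+$. As $\dist(p,J')$ is bounded below on $\{p\notin J''\}$, we get
\begin{equation}\label{eq:key}
\int_{\{p\notin J''\}}(1+w^2)\,d\pi\le Cr^2g_r,\qquad\int(1+w^2)\,d\pi\le C(1+r^2g_r).
\end{equation}

Define $\tilde\rho$ with values in $I''$ by requiring $W'(\tilde\rho)$ to be the point of $J''$ closest to $p$. Then $\tilde\rho$ is a bounded Lipschitz function of $p$, so $|\na\tilde\rho|^2\le Cg$. On $\{p\in J''\}$ we have $\rho=\tilde\rho$ and $e=F(\rho)$. Everywhere, $\rho+e\le C(1+w^2)$. Using \eqref{eq:key} and $\rho_r(x)\le C$, we deduce
\begin{equation}\label{eq:grad}
|\na\rho_r-\na\tilde\rho_r|\le r^{-1}|\rho-\tilde\rho|_r\le C\min\{r^{-1},rg_r\},\qquad\text{hence}\qquad|\na\rho_r|\le C\sqrt{g_r}.
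\end{equation}
Next take $c=\tilde\rho_r(x)$ in \eqref{eq:Dr}. The integrand is at most $C|\tilde\rho-c|^2$ on $\{p\in J''\}$, and at most $C(1+w^2)$ elsewhere. By \eqref{eq:Poinc} and \eqref{eq:key},
\begin{equation}\label{eq:Dsmall}
D_r\le Cr^2g_r .
\end{equation}
Finally, the Cauchy-Schwarz inequality and \eqref{eq:key} give
\[
|j_r|\le C\sqrt{g_r},\qquad|q_r|\le C(\sqrt{g_r}+rg_r).
\]

If $D_r(x)<\kappa$, the claim follows from \eqref{eq:grad} and the bound on $j_r$. If $D_r(x)\ge\kappa$, then \eqref{eq:Dsmall} gives $r^{-1}\le C\sqrt{g_r}$. Since $\rho_r$ and $e_r$ are bounded on $O_r$, we also have $|\na\rho_r|+|\na e_r|\le Cr^{-1}$. Therefore $|\mathcal I_r|\le Cr^{-1}(\sqrt{g_r}+rg_r)\le Cg_r$.

\medskip\noindent{\bf Step 3: The limit $r\to0$.} At a.e.\ point of $Q_T$, the mollifications of $\rho$, $e$, $j$, $g$ and $\na\tilde\rho$ converge to these functions. There are three cases at such a point.
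\begin{itemize}
\item If $\rho\notin\supp h$, then $\mathcal I_r=0$ for small $r$.
\item If $\rho\in\supp h$ and the point is not in $S$, then $\lim D_r\ge4\kappa$ by the gap. Again $\mathcal I_r=0$ for small $r$.
\item If $\rho\in\supp h$ and the point is in $S$, then $D_r\to0$ and the point lies in $O_r$ for small $r$. By \eqref{eq:grad}, $\na\rho_r\to\na\tilde\rho=\na p/W''(\rho)$.
\end{itemize}
Since $g_r\to g$ in $L^1(Q_T)$, Step 2 allows us to apply the generalized dominated convergence theorem in \eqref{eq:ren}. For the initial term we use $e(0)=F(\rho_\init)$ and Fatou's lemma. The result is
\begin{equation}\label{eq:h}
\sJ_0(\rho(t))\ge\int h(\rho_\init)\,dx+\int_0^t\!\!\int_S\frac{h''(\rho)}{W''(\rho)}\,\na p\cdot j\,dx\,ds .
\end{equation}

\noindent{\bf Step 4: The limit $h\to F$.} Take $h_n=\vartheta_nF$, where $\vartheta_n\in C_c^\infty((\theta,\infty);[0,1])$ equals $1$ on $[\theta+\frac1n,\theta+n]$ and $|\vartheta_n^{(i)}(s)|\le C(s-\theta)^{-i}$ for $i=1,2$. By \eqref{eq:facts}, $W(s)+(s-\theta)W'(s)\le C(s-\theta)^2W''(s)$ for $s>\theta$. Hence $|h_n''|\le CW''$ on $(\theta,\infty)$, uniformly in $n$. Also $2|\na p||j|\le\rho|\na p|^2+|j|^2/\rho\in L^1(Q_T)$, and $\na p=0$ a.e.\ outside $S$. We conclude by dominated convergence in \eqref{eq:h}.
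\end{proof}

\section{The Stefan problem (Proof of Theorem \ref{thm:main})}\label{sec:Stefan}
\begin{lemma}[Uniqueness]\label{lem:uniq}
Two solutions of \eqref{eq:P0} with the same initial value coincide.
\end{lemma}
\begin{proof}
We follow \cite{BC}. Let $u=\rho_1-\rho_2\in L^{m+1}(Q_T)$ and $U=P(\rho_1)-P(\rho_2)\in L^{(m+1)/m}(Q_T)$, so that $uU\ge0$. For $0<\lambda\le1$, let $A_\lambda=(\lambda-\Delta)^{-1}$. Testing $\pa_tu=\Delta U$ with $A_\lambda u$, which is justified by mollifying in $x$, gives
\[
\langle A_1u(t),u(t)\rangle\le\langle A_\lambda u(t),u(t)\rangle=2\int_0^t\langle\lambda A_\lambda U-U,u\rangle\,ds\le2\int_0^t\langle\lambda A_\lambda U,u\rangle\,ds .
\]
The operators $\lambda A_\lambda$ are contractions of $L^{(m+1)/m}(\R^d)$ and tend to zero strongly as $\lambda\to0$. Hence $u(t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a subsequence as in Proposition \ref{prop:limit}, and fix $t\in[0,T]$. By that proposition, \eqref{eq:EI}, \eqref{eq:WP} and Proposition \ref{prop:chain},
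\begin{align*}
\sJ_0(\rho(t))\le e(t)(\R^d)&\le\liminf\sJ_\eps(\rho^\eps(t))\le\limsup\sJ_\eps(\rho^\eps(t))\\
&=\sJ_0(\rho_\init)-\liminf\int_0^t\sD_\eps(\rho^\eps)\,ds\\
&\le\sJ_0(\rho_\init)-\frac12\int_0^t\!\!\int\Big(\rho|\na p|^2+\frac{|j|^2}\rho\Big)\\
&\le\sJ_0(\rho(t))-\frac12\int_0^t\!\!\int\frac{|j+\rho\na p|^2}\rho .
\end{align*}
All these inequalities are therefore equalities. In particular $j=-\rho\na p$ and $e(t)=F(\rho(t))$. The second identity means that $S=\{\rho>\theta\}$ and $p=F'(\rho)$.

The Legendre transform of $F$ satisfies $F^*(p)=P(\rho)$, and $(F^*)'(p)=\rho$ where $p>0$. Since $\rho\na p\in L^1(Q_T)$, the chain rule for truncations of $p$ gives $\rho\na p=\na P(\rho)$. As $2m-1>m+1$, we also have $\rho\in L^{m+1}(Q_T)$. Thus $\rho$ solves \eqref{eq:P0}. By Lemma \ref{lem:uniq}, the limit does not depend on the subsequence. This proves (i), and the equalities above together with \eqref{eq:EI} prove (ii).

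Let $\nu$ be the Young measure of any subsequence of $\rho^\eps(t)$. Its barycenter is $\rho(t)$, so $\int W\,d\nu_x\ge F(\rho(t,x))$. By (ii), $\iint W\,d\nu_x\,dx\le\int F(\rho(t))\,dx$, so equality holds for a.e.\ $x$. Where $\rho(t,x)>\theta$, the tangent line to $W$ at $\rho(t,x)$ lies strictly below $W$ at all other points, so $\nu_x$ is a Dirac mass. Elsewhere $\nu_x$ is supported in $\{0,\theta\}$, and it is a Dirac mass unless $x\in M(t)$. Finally, the family $\rho^\eps(t)$ is equi-integrable, and it is tight by (i). This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strong}]
Condition \eqref{eq:WP} holds because $W(\rho_\init)=F(\rho_\init)$. It remains to see that $|M(t)|=0$. This is a classical property of the Stefan problem, and we include the argument.

For bounded integrable data, \eqref{eq:P0} has a solution in $C([0,T];L^1)\cap L^\infty(Q_T)$ (see \cite{BC,Vaz}). It equals $\rho$ by Lemma \ref{lem:uniq}. In particular $\na P(\rho)=\rho\na p\in L^2(Q_T)$. We use \eqref{eq:AL} with $0\le\zeta\in C_c^\infty$ and $H'=\min\{kP,1\}$, and let $k\to\infty$:
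\[
\int\zeta(\rho-\theta)_+\Big|_{t_1}^{t_2}\le-\int_{t_1}^{t_2}\!\!\int\na P(\rho)\cdot\na\zeta=\int\zeta\rho\,\Big|_{t_1}^{t_2}.
\]
So $\min\{\rho,\theta\}$ is nondecreasing in time, and $U:=\int_0^tP(\rho)\,ds$ vanishes a.e.\ in $\{\rho(t)<\theta\}$. Since $\Delta U=\rho(t)-\rho_\init$, we have $U\in H^2_{\rm loc}$, and thus $\Delta U=0$ a.e.\ in $\{U=0\}$. Hence $\rho(t)=\rho_\init$ a.e.\ in $\{\rho(t)<\theta\}$, and this common value must be $0$.
\end{proof}

\section{Stationary droplets (Proof of Theorem \ref{thm:droplets})}\label{sec:droplets}
We make the dense phase so compressible that surface tension squeezes a droplet far above the density $\theta$. Let $W_m$, $a$ and $\theta$ be associated with $f_m$. For large $R$, define
\[
W:=W_m\ \text{ on }[0,\theta],\qquad W:=R^{-2}W_m\ \text{ on }[\theta,\infty),\qquad f(s):=W(s)-as+\tfrac12s^2 .
\]
This $f$ satisfies (F1) and (F2), with $\Lambda$ depending on $R$. The constants below do not depend on $R$.

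Let $v$ minimize $\sJ_1$ among nonnegative functions that vanish outside $B_R$ and have mass $N:=2\theta(2R)^d$. It exists by the direct method in $L^m(B_R)$. By the Riesz rearrangement inequality, we may take it radially nonincreasing. Let $\phi=G*v$. Varying $v$ along segments shows that it also minimizes the convex functional $u\mapsto\int f(u)-u\phi$ under the same constraints. As in \cite[Section 3]{MR}, there is therefore $\ell\in\R$ such that
\begin{equation}\label{eq:EL}
f'(v)=(\phi-\ell)_+\qquad\text{in }B_R .
\end{equation}

\noindent{\bf Step 1: The energy is $o(R^{d-1})$.} Given $\beta\in(0,1)$, choose $0\le u\in C_c^1(B_\beta)$ with $\int u=2^{d+1}\theta-\theta|B_\beta|$. The competitor $\theta\one_{B_{\beta R}}+u(\cdot/R)$ has mass $N$ and takes no values in $(0,\theta)$. Its energy is at most $C(\beta R)^{d-1}+C_\beta R^{d-2}$. Since $d\ge2$ and $\beta$ is arbitrary, $\sJ_1(v)=o(R^{d-1})$ as $R\to\infty$.

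\medskip\noindent{\bf Step 2: The multiplier tends to $a$.} Multiplying \eqref{eq:EL} by $v$ and integrating, we get
\[
(a-\ell)N=\int vW'(v)+\frac12\iint G(x-y)|v(x)-v(y)|^2 .
\]
The inequality $|sW'(s)|\le C\big(W(s)+\sqrt{sW(s)}\big)$ holds for $W_m$, and hence for $W$ with the same constant. So $|a-\ell|\le C\big(\sJ_1(v)/N+\sqrt{\sJ_1(v)/N}\big)\to0$.

\medskip\noindent{\bf Step 3: The droplet stays away from $\pa B_R$.} Let $r_0$ be the radius of the ball $\{v>a/2\}$, and suppose that $r_0\ge R/2$. If $v\ge a/4$ on the shell $r_0<|x|<r_0+\frac14$, then $\int W(v)\ge cR^{d-1}$, because $a<\theta$. Otherwise $v<a/4$ for $|x|>r_0+\frac14$. The double integral in $\sJ_1(v)$ is then at least $cR^{d-1}$, because $G$ is bounded below on $B_{3/4}$. Both cases contradict Step 1 when $R$ is large.

We now fix $R>4$ so large that $r_0<R/2$ and $\ell>a/2$. For $|x|>R/2+1$ we have $\phi\le a/2<\ell$. Thus $v$ vanishes there, and \eqref{eq:EL} holds in all of $\R^d$. It follows that $v$ is bounded, that $f'(v)$ and $\Pi(v)$ are Lipschitz, and that $v\na(f'(v)-\phi)=0$ a.e.

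\medskip\noindent{\bf Step 4: A lattice of droplets.} Let $Q$ be a cube with $2\theta|Q|=1$. Divide it into $n^d$ equal cubes with centers $x_i$, and define $\eps$ by requiring their side to be $2R\eps$. Set
\[
\rho^\eps(x):=\sum_iv\big((x-x_i)/\eps\big).
\]
The supports of the terms are at mutual distance at least $(R-2)\eps>\eps$, so they do not interact. Hence $\rho^\eps$ is a stationary solution of \eqref{eq:Peps} of mass one, and $\sD_\eps(\rho^\eps)=0$. Its energy $|Q|(2R)^{-d}\sJ_1(v)$ does not depend on $n$. Its average over each small cube is $2\theta$, so $\rho^\eps\wto2\theta\one_Q$ as $n\to\infty$. The last assertions of the theorem hold because $P(2\theta)>0$ and $F'(2\theta)>0$.\qed

\end{document}
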